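# Bridge spectra of tunnel number one knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bridge number of every tunnel number one knot. The missing case was that of (1,1)-knots. For these, the bridge number is one more than the number of slides across a basepoint needed to trivialize a (1,1)-diagram. We also determine the genus one bridge number from the cabling sequence of a tunnel, unless one of two specified knots in that sequence is a torus knot. Our lower bound for the genus one bridge number holds for all tunnels, and it is exponential in the Hempel distance.

## 1. Introduction

Let $b_0(K)$ be the bridge number of a knot $K\subset S^3$. Let $b_1(K)$ be the least $n\ge1$ such that an unknotted torus cuts $K$ into two systems of $n$ trivial arcs. A tunnel number one knot lies on a genus two Heegaard surface, so these two numbers make up its bridge spectrum.

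Fix the genus two splitting $S^3=H\cup_\Sigma E$. Following Cho and McCullough [CM1], a *tunnel* is a nonseparating disk $\tau\subset H$. Its knot $K_\tau$ is the core of $H$ cut along $\tau$. Tunnels are the vertices of a treelike 2-complex $\mathcal D$, and each is reached from the trivial knot by a unique *cabling sequence*. The sequence starts with tunnels of depth one, which come from (1,1)-positions, and continues with *regular* tunnels.

### Previous results

Building on the leveling theorem of Goda, Scharlemann and Thompson [GST], Cho and McCullough [CM0, CM2] found sharp bounds for $b_0$ in terms of depth and number of cablings. For a regular tunnel whose sequence has $m$ terms of depth one, they showed that $b_0$ takes one of $2m-2$ explicit values. Which value it takes depends on the bridge numbers of two (1,1)-knots, and these were left undetermined. They expected all the values to occur, and verified this for $m=2,3$.

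Much less was known about $b_1$; see [Pr, §2]. Examples with $b_1\ge2$ are due to Moriah–Rubinstein [MR] and Morimoto–Sakuma–Yokota [MSY]. Johnson and Thompson [JT] proved $b_1\ge (d-2)/2$, where $d$ is the Hempel distance of the splitting given by the tunnel. This shows that $b_1$ is unbounded; see also [MMS]. Bowman, Taylor and Zupan [BTZ] gave lower bounds for sufficiently generic twisted torus knots. Goda and Hayashi [GH] studied the tunnels of knots with $b_1=1$.

### New results

Let $S^3=V\cup_TW$ be the genus one splitting, with basepoints $z_1,z_2\in T$. Let $\mathcal T_V$ be the graph whose vertices are the meridians of $V$ up to isotopy in $T-\{z_1,z_2\}$. Two vertices are adjacent if they differ by a slide across one basepoint. Define $\mathcal T_W$ likewise. Both graphs are trees.

A pair $(\alpha,\beta)\in\mathcal T_V\times\mathcal T_W$ determines a (1,1)-knot $K(\alpha,\beta)$: join the basepoints by trivial arcs in $V$ and $W$ that miss the two meridian disks. Let $U$ be the set of pairs of curves that meet exactly once.

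**Theorem A.** *For every (1,1)-diagram,*
$$b_0(K(\alpha,\beta))=1+\min_{(\alpha',\beta')\in U}\big(d(\alpha,\alpha')+d(\beta,\beta')\big).$$

Formula (4.1) below reduces this to an explicit finite minimum.

Now fix a tunnel $\tau$. The complex $\mathcal D$ is built from the star of $\tau$ by successively attaching triangles along edges. Each triangle adds one new vertex, whose *parents* are the other two. Define the *weight* $w=w_\tau$ as follows:

- $w(\tau)=0$;
- the neighbours of $\tau$ have weight $1$;
- every other vertex has the sum of the weights of its parents.

Call a tunnel $D$ *special* if $K_D$ is the trivial knot or a torus knot.

**Theorem B.** *For every tunnel $\tau$,*
$$b_1(K_\tau)\ \ge\ \min\{w_\tau(D): D\text{ special}\}.$$

For regular $\tau$, let $\lambda$ and $\rho$ be the last two tunnels of depth one in its cabling sequence, in that order. Say that $\tau$ has *torus type* if $K_\lambda$ or $K_\rho$ is a torus knot.

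**Theorem C.** *Let $\tau$ be regular, and put $x=w_\tau(\lambda)$ and $y=w_\tau(\rho)$. Then*
$$b_0(K_\tau)=y\,b_0(K_\lambda)+x\,b_0(K_\rho),$$
*where the two bridge numbers on the right are given by Theorem A. If $\tau$ does not have torus type, then*
$$b_1(K_\tau)=x+y.$$

The first identity is the recursion of [CM2]; Theorem A supplies its initial values. The second says that $b_1$ obeys the same recursion with initial values $1,1$.

Tunnels of torus type are exceptional, because every cabling slope of a torus knot tunnel after the first is an integer [CM3]. For them we determine $b_0$, but for $b_1$ we obtain only Theorem B and the upper bound $x+y$.

Let $P_1=1$, $P_2=2$, $P_{k+1}=2P_k+P_{k-1}$ be the Pell numbers. They grow like $(1+\sqrt2)^k$.

**Corollary D.**

1. *If a tunnel of $K$ gives a splitting of Hempel distance $d\geq 3$, then $b_1(K)\ge P_{d-2}$.*
2. *The minimum of $b_1$ over tunnels of depth $d\ge1$ that do not have torus type is $P_d$.*
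3. *All $2m-2$ bridge numbers allowed by Cho and McCullough occur, for every $m$.*
4. *The pairs $(b_0,b_1)$ of nontrivial knots with a tunnel not of torus type are exactly the pairs $(p,q)$ with $p\ge2q\ge2$ such that $q\mid p$ or $\gcd(p,q)=1$.*

Theorem A follows quickly from tunnel leveling, once both tunnels of a (1,1)-position are used together. The main work is Theorem B, whose proof does not use leveling. It draws on the upper and lower disk argument of Gabai [Ga], the comparison of sweepouts of Rubinstein and Scharlemann [RS], and the induction in Newman's diamond lemma.

## 2. Quoted results

A tunnel is *primitive* if its boundary crosses the boundary of some disk of $E$ exactly once. Equivalently, its knot is trivial.

**(Q1)** [CM1]. The simplices of $\mathcal D$ are the sets of disjoint, non-isotopic tunnels. The complex is treelike as described above, and its vertex links are trees. The primitive tunnels span a connected subcomplex, and all primitive edges are equivalent under homeomorphisms of $(S^3,H)$.

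A non-primitive tunnel $\tau$ has a *principal pair*. This is the edge that spans a triangle with $\tau$ and separates $\tau$ from the primitive vertices not on that edge. It contains the predecessor of $\tau$ in the cabling sequence. The tunnel is *simple*, *semisimple* or *regular* according as two, one or none of the members of its principal pair are primitive. Its depth is its distance from the primitive subcomplex.

**(Q2)** [GST], [CM2, Theorems 4.1 and 5.1]. Let $\tau$ have principal pair $\{D,D'\}$. Then $b_0(K_\tau)=b_0(K_D)+b_0(K_{D'})$, unless $\tau$ is semisimple and has an *eyeglass position*. In that case $b_0(K_\tau)$ equals the bridge number of the preceding knot.

An eyeglass position consists of a minimal bridge sphere $S$, together with a slide of the tunnel arc onto the union of a circle in $S$ and an arc in $S$ joining the circle to $K_\tau$.

**(Q3)** [BRZ], [CM3, Theorems 1.1 and 1.2]. A regular tunnel of a torus knot is its middle tunnel, and every knot in its cabling sequence is a torus knot. For any torus knot tunnel, the first cabling slope has the form $[\pm1/k]$ and the later slopes are integers. The formulas for these slopes allow only finitely many torus knot tunnels with a given first slope and a given number of cablings.

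**(Q4)** Let $K=K_\tau$. Let $Q\subset H$ be a properly embedded surface, transverse to $K$, with no closed components. Unless every component of $Q$ is a disk meeting $K$ at most once, $Q-K$ has a compression in $H-K$ or a boundary compression towards $\Sigma$ in $H-K$. This is the standard fact that the essential surfaces in a compression body, here $H-\operatorname{int}N(K)$, are disks and vertical annuli.

We also use an elementary fact about the boundary curves, or *cuffs*, of a pair of pants in $\Sigma$.

**(P)** If one cuff is inessential, the other two are isotopic. If all are essential, then either they are three non-isotopic nonseparating curves, or one separates and the other two are parallel and nonseparating.

## 3. Weights

Fix $\tau$ and put $K=K_\tau\subset H$. In each triangle of $\mathcal D$, one weight is the sum of the other two. In particular the three weights satisfy the triangle inequalities.

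**Lemma 1.**

(a) *A nonseparating disk $D\subset H$ meets $K$ at least $w(D)$ times.*

(b) *An essential separating disk meets $K$ at least $2\min(w(D_1),w(D_2))$ times, where $D_1,D_2$ are the two nonseparating disks disjoint from it.*

*Proof.* Induct on the number $k$ of intersection points.

(a) If $k=0$ then $D=\tau$, the only nonseparating disk in $H-K$. If $k=1$, surger $\tau$ along innermost or outermost subdisks of $D$ that miss $K$. Each surgery produces a nonseparating disk in $H-K$, which is again $\tau$. So $\tau$ can be made disjoint from $D$, and $w(D)\le1$.

If $k\ge2$, apply (Q4) and (P). One possibility is that we obtain an isotopic disk with fewer points. The other is that $D$ splits into two disks $D',D''$, each with fewer points, that span a triangle with $D$. In the second case $k\ge w(D')+w(D'')\ge w(D)$.

(b) Here $k$ is even. If $k=0$, one of the $D_i$ misses $K$ and has weight $0$. Otherwise (Q4) and (P) either give an isotopic disk with fewer points, or split the disk into two copies of one $D_i$. Apply (a). ∎

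**Lemma 2.** *If $\pi\ne\tau$ is primitive, then $b_1(K)\le w(\pi)$.*

*Proof.* We claim that for each edge $\{D,D'\}$ not containing $\tau$, the knot can be placed to meet $D$ and $D'$ in $w(D)$ and $w(D')$ points, and to meet the complementary ball $B$ in a trivial tangle. This is clear for edges in the link of $\tau$.

Assume the claim for $\{D,D'\}$, and let $\sigma$ have these parents. Push $\sigma$ close to $\partial B$, so that it cuts off a collar of a disk in $\partial B$ containing one copy each of $D$ and $D'$. Then $\sigma$ meets $K$ in $w(D)+w(D')=w(\sigma)$ points.

In the collar, a disk $G$ missing $K$ separates the strands through $D$ from those through $D'$. Cutting $H$ along $\sigma$ and $G$ gives the original trivial tangle, extended by two product fingers. So $K$ is a trivial tangle in the solid torus obtained by cutting $H$ along $\sigma$ alone. Cutting instead along $\sigma\cup D$ or $\sigma\cup D'$ gives a boundary sum of the original tangle and a product tangle. This proves the claim by induction.

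In particular, cutting $H$ along $\pi$ gives an unknotted solid torus containing $w(\pi)$ trivial arcs. In the complementary solid torus $E\cup N(\pi)$, the knot consists of parallel copies of one arc. That arc is trivial because $\pi$ is primitive. ∎

## 4. Proof of Theorem A

Let $K=K(\alpha,\beta)$. Take $H=V\cup N(K\cap W)$, and let $\pi$ be the meridian disk of the attached handle. Then $\pi$ is primitive and its link in $\mathcal D$ is $\mathcal T_V$. A vertex $\alpha'$ of this link is a tunnel of $K(\alpha',\beta)$. Exchanging $V$ and $W$ gives a second handlebody $H'$, with a primitive disk $\pi'$ whose link is $\mathcal T_W$.

The knot is trivial exactly when $(\alpha,\beta)\in U$. One direction is clear. For the other, the primitive edge $\{\pi,\alpha\}$ is standard by (Q1). So some disk of $E$ misses $\pi$ and meets $\alpha$ once, and its boundary is $\beta$.

**Upper bound.** Let $\alpha,\alpha'$ be adjacent. Unless both are primitive, one of them has principal pair consisting of $\pi$ and the other. By (Q2), their bridge numbers differ by at most one. The same holds in $\mathcal T_W$. Since $b_0=1$ on $U$, the upper bound follows.

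**Lower bound.** Let $\alpha=\alpha_0,\alpha_1,\dots,\alpha_m$ be the shortest path in $\mathcal T_V$ to a primitive tunnel. This is the cabling sequence read backwards. Put
$$c_j=\min\{d(\beta,\beta'):(\alpha_j,\beta')\in U\}.$$
This is the number of cablings of the second tunnel of the (1,1)-position $(\alpha_j,\beta)$.

Let $j$ be the first index for which $\alpha_j$ is semisimple and has an eyeglass position. If there is none, let $j=m$. Put $J=K(\alpha_j,\beta)$ and $n=b_0(J)$. By (Q2), $b_0(K)=j+n$. We claim that $c_j\le n-1$. This is clear if $j=m$.

Otherwise take the eyeglass position, with bridge sphere $S$, circle $c$ and arc $e$. We may take $H=N(J\cup e\cup c)$, with $\alpha_j$ the meridian disk of $c$. The meridian disk of $J$ is primitive, since cutting along it leaves a neighbourhood of the unknot $c$. A semisimple tunnel has only one primitive neighbour, so this disk is $\pi$.

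Thus $V$ is a neighbourhood of $c\cup e$, and $S\cap W$ consists of two disks. The boundary of each meets $\alpha_j$ once. Together the two disks meet $J$ in $2n-1$ points. One of them, with boundary $\beta'$ say, therefore meets $J$ at most $n-1$ times.

Now apply Lemma 1 in the handlebody $H'$ belonging to $J$, where the tunnel is $\beta$. Since $w_\beta(\pi')=1$, the weight of a vertex in the link of $\pi'$ equals its distance from $\beta$ in that link. Hence $d(\beta,\beta')\le n-1$, which proves the claim.

So $b_0(K)\ge 1+j+c_j$. Together with the upper bound, this proves Theorem A and the formula
$$b_0(K)=1+\min_{0\le j\le m}(j+c_j).\tag{4.1}$$
The numbers $c_j$ are computed by the algorithm of [CM4], which gives the cabling sequences of both tunnels of a (1,1)-position. ∎

## 5. Proof of Theorem B

Put $K=K_\tau$, and let $N$ be the least weight of a special tunnel.

Let $\mathcal F$ be the class of closed surfaces $F\subset S^3$, transverse to $K$ and $\Sigma$, such that:

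- $|F\cap K|<2N$;
- every component is a sphere, except for at most one unknotted torus.

This class is closed under isotopy and compression in $S^3-K$, and under deleting components. Each member has $\chi(F)\ge0$, and every simple closed curve on it is a trivial knot or a torus knot.

We will assign to suitable members of $\mathcal F$ a label recording which side contains most of $\Sigma$. A sweepout of $S^3$ must change the label, but we will see that a sweepout within $\mathcal F$ cannot.

### 5.1 Counting intersections with the knot

**Lemma 3.** *Let $c\subset\Sigma$ be a trivial or torus knot that does not bound a disk in $H$. Then every tunnel $D$ with $\partial D\cap c=\emptyset$ is special.*

*Proof.* The curve $c$ lies on the boundary of the solid torus obtained by cutting $H$ along $D$, and its winding number is nonzero. If the winding number is one, $c$ is isotopic to $K_D$. If it is larger, $K_D$ is trivial, since otherwise $c$ would be a satellite knot. ∎

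**Lemma 4.** *Let $F\in\mathcal F$. Suppose every component of $F$ meets $\Sigma$, all curves of $\Gamma=F\cap\Sigma$ are essential in $\Sigma$, and $\chi(F\cap E)<0$. Then the following cannot all hold.*

(a) *If $\Gamma$ contains the boundary of a separating disk of $H$, both tunnels disjoint from that disk are special.*

(b) *If $\Gamma$ contains the boundaries of three non-isotopic tunnels, all three are special.*

(c) *Either $|\Gamma|$ is odd, or every nonseparating disk component of $F\cap H$ is special.*

*Proof.* Suppose all three hold. We first show:

($*$) *If $\Gamma'\subset\Gamma$ has an odd number of curves and is null-homologous mod 2 in $\Sigma$, then every tunnel whose boundary misses $\Gamma'$ is special.*

If some curve of $\Gamma'$ does not bound a disk in $H$, use Lemma 3. Otherwise all the curves bound disks in $H$. Two disjoint non-isotopic nonseparating curves in $\Sigma$ are independent mod 2. So parity forces $\Gamma'$ to contain a separating curve or three nonseparating classes. Then (a) or (b) applies, proving ($*$).

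Let $Q=F\cap H$. By (c) and ($*$), its nonseparating disk components are special. By Lemma 1 and (a), a separating disk or two nonseparating disks would contribute $2N$ points of $K$, which is too many. Since $\chi(Q)>0$, the surface $Q$ consists of one nonseparating disk and some annuli.

Discard the separating annuli and call the result $Q'$. It is still null-homologous mod 2 relative to $\Sigma$, so it contains an annulus. Moreover ($*$) applies to $\Gamma'=\partial Q'$. Among all surfaces with boundary isotopic to $\Gamma'$ that consist of one nonseparating disk and nonseparating annuli, replace $Q'$ by one that meets $K$ least.

We will obtain from $Q'$ two nonseparating disks, with boundaries that can be made disjoint from $\Gamma'$, without adding points of $K$. By ($*$) and Lemma 1 this gives $|Q'\cap K|\ge 2N$, a contradiction.

Apply (Q4). There are three cases.

- **A compression along a curve bounding a disk in $Q'$.** Discarding the resulting sphere contradicts minimality.
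- **A compression along the core of an annulus, or a boundary compression along a spanning arc.** The annulus is nonzero mod 2, so we get a second nonseparating disk.
- **A boundary compression that splits off a disk $Z$ meeting $K$.** If the component being split is the disk, name the pieces so that the remaining piece is nonseparating. If $Z$ is nonseparating, we are done. Otherwise let $c$ be the affected boundary curve and $c'$ its replacement on the remaining piece. By (P), $c'$ is isotopic to $c$ or is inessential. In the first case, discarding $Z$ contradicts minimality. In the second, the piece is a nonseparating annulus, and capping off $c'$ gives the second nonseparating disk. ∎

### 5.2 States and surgeries

A *state* is a surface $P=F\cap E$ with $F\in\mathcal F$, together with a colouring of $\Sigma-\partial P$ by $+$ and $-$ that changes across each curve. We consider states up to isotopy in $E$.

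Compress $F$ along the inessential curves of $F\cap\Sigma$, innermost in $\Sigma$ first, and delete the components that miss $\Sigma$. Call the result $\widehat F\in\mathcal F$, and put $\widehat P=\widehat F\cap E$. Thus $\widehat P$ is $P$ with its inessential boundary curves capped off and its closed components deleted. Colour $\Sigma-\partial\widehat P$ by giving each maximal erased disk the surrounding colour.

Call $P$ *admissible* if $\widehat P$ has no disk component. Call it *terminal* if $\widehat P$ is a union of annuli, possibly empty.

Let $e(P)\in\{0,-1,-2\}$ be the Euler characteristic of the $+$ part of $\Sigma-\partial\widehat P$. It has the parity of $|\partial\widehat P|$. Hence
$$e(P)\in\{0,-2\}\quad\text{if $P$ is terminal.}$$

A *surgery disk* $a\subset E$ has interior disjoint from $P\cup\Sigma$. Its boundary is either a circle in $P$, or the union of a proper arc in $P$ and an arc in $\Sigma$ that meets $P$ only at its ends. Its *trace* is $a\cap P$. It is *essential* if its trace does not cut a disk off $P$.

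Surgery along $a$ gives a new state $P_a$. Indeed, it either compresses $F$, or isotopes a band of $F$ across $\Sigma$, away from $K$. The colouring changes only along that band.

In the second case, the old and new boundary curves are the cuffs of a pair of pants in $\Sigma$. Call the surgery *full* if all three cuffs are essential. A full surgery changes $e$ by $+1$ if the arc $a\cap\Sigma$ lies in the $+$ part, and by $-1$ if it lies in the $-$ part. Every other surgery preserves $e$, since it alters the colouring only within a disk or an annulus.

**Lemma 5.** *Let $P$ be admissible.*

(a) *If $P$ is not terminal, no essential disk of $E$ has boundary disjoint from $\partial\widehat P$. Consequently every $P_a$ is admissible.*

(b) *If $P$ is terminal and $P_a$ is admissible, then $P_a$ is terminal and $e(P_a)=e(P)$.*

*Proof.* (a) Suppose $\gamma$ bounds an essential disk in $E$ and misses $\partial\widehat P$.

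Any tunnel $D$ whose boundary misses an essential disk of $E$ is primitive. Indeed, the group of $K_D$ is then a free product of $\mathbb Z$ and a cyclic group, and so it is $\mathbb Z$.

If an essential separating curve $\delta$ misses $\gamma$, then $\delta$ is parallel to $\gamma$ or is a band sum of two copies of $\gamma$. So $\delta$ also bounds a disk in $E$, and the tunnels disjoint from $\delta$ are primitive.

Thus $\widehat F$ satisfies (a)–(c) of Lemma 4. Since $\chi(\widehat P)<0$, this is a contradiction. The last assertion holds because $\partial P_a$ can be isotoped off $\partial P$.

(b) With its inessential boundary curves capped, $P$ consists of spheres, tori and annuli. A surgery affects this capped surface in one of three ways. It leaves it unchanged; or it cuts along an arc, after which some curves may be capped; or it cuts along a circle, after which both new curves or neither are capped. Unless a disk results, only spheres, tori and annuli result. So $P_a$ is terminal. Both values of $e$ are even and they differ by at most one, so they are equal. ∎

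### 5.3 The critical configuration

**Lemma 6.** *Let $P$ be admissible and not terminal. If $P_a$ and $P_b$ are both terminal, then $e(P_a)=e(P_b)$.*

*Proof.* Suppose not. Then $e(P)=-1$, both surgeries are full, and their arcs in $\Sigma$ have opposite colours. Full surgery disks survive the capping of inessential curves, so we may assume $F=\widehat F$.

Now $\chi(P)=-1$. So $P$ consists of annuli and one component $P_0$, which is a pair of pants or a once-punctured torus. Both traces lie in $P_0$. Since $|\partial P|$ is odd, condition (c) of Lemma 4 holds. We will verify (a) and (b), which gives a contradiction.

Take the arc of either surgery disk in $\Sigma$, together with the curves of $\partial P$ that it meets. A neighbourhood of this union, pushed into the part of $\Sigma$ containing the arc, is a pair of pants. In this way we obtain disjoint pants $Y^+$ and $Y^-$, which miss $\partial P$ and have essential cuffs. Their complement in $\Sigma$ is three annuli.

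Each surgery disk extends to a product region in $E$ between $Y^\pm$ and a pair of pants in $P_0$. In particular, every cuff of $Y^\pm$ is isotopic in $S^3$ to a curve on $F$.

By Lemma 5(a), annuli in $E$ bounded by these cuffs are incompressible. We use the following observation.

**(R)** *Suppose such annuli cut off from $E$ a piece $X$ with torus boundary, and the core of some annulus of $X\cap\Sigma$ bounds a disk in $H$. Then $X$ is a solid torus and that core is a longitude.*

Indeed, cutting a handlebody along incompressible surfaces gives handlebodies, so $X$ is a solid torus. The core has nonzero winding number in $X$. A winding number greater than one would give a punctured lens space in $S^3$.

We also note that the boundaries of three disjoint non-isotopic tunnels are the three nonzero classes of $H_1(E;\mathbb Z/2)$. This follows from their linking numbers with the cores of $H$.

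**Verification of (b).** Suppose $\partial P$ contains the boundaries of three non-isotopic tunnels. Every curve of $\partial P$ is parallel to one of them, so none is null-homologous in $E$. Hence $P_0$ is a pair of pants.

The two product regions combine into a product $Y\times I\subset E$ running from $Y^+$ to $Y^-$. By homology, each vertical annulus joins parallel cuffs. By (R), each is parallel into $\Sigma$. So $E\cong Y\times I$, with the three tunnel boundaries as the cores of the vertical boundary annuli.

The product of $I$ with an arc joining two cuffs of $Y$ is a disk meeting each of those two curves once. So all three tunnels are primitive.

**Verification of (a).** Suppose $\delta\subset\partial P$ bounds a separating disk of $H$. This disk cuts $H$ into solid tori $H^\pm$ with $Y^\pm\subset\partial H^\pm$. The cuffs of $Y^\pm$ are $\delta,c^\pm,c^\pm$. We must show that the cores of $H^+$ and $H^-$ are trivial or torus knots. By symmetry it suffices to treat $H^+$.

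If $c^+$ is not a meridian of $H^+$, apply Lemma 3. So assume it is a meridian.

*Case 1: $P_0$ is a once-punctured torus.* Its boundary is parallel to a cuff of both $Y^+$ and $Y^-$, so it is parallel to $\delta$. The product region over $Y^+$ covers all of $P_0$ except a boundary collar and one annulus. This annulus and the two adjacent vertical annuli form an annulus in $E$ bounded by the two copies of $c^+$. By (R), it is parallel into $\Sigma$.

Therefore $P_0$ is parallel to the punctured torus $\Sigma\cap H^+$. A longitude of $H^+$ is then isotopic to a curve on $F$, as required.

*Case 2: $P_0$ is a pair of pants.* Again we have a product $Y\times I$ from $Y^+$ to $Y^-$. In $H_1(E;\mathbb Z/2)$ we have $[\delta]=0$ and $[c^+]\ne0$. So one vertical annulus joins $\delta$ to $\delta$, and the other two join $c^+$ to $c^-$.

The complement of $Y\times I$ in $E$ has two pieces, and (R) applies to both. It follows that $E$ is the product of a punctured torus with $I$, with $\delta$ the core of its vertical boundary. Attaching a 2-handle along $\delta$ shows that the exterior of the two cores is $T^2\times I$. So both cores are trivial knots. ∎

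### 5.4 Connecting surgery disks

**Lemma 7.** *Let $P$ be admissible and not terminal.*

(a) *Essential surgery disks exist, and one can be chosen disjoint from any given surgery disk.*

(b) *Any two essential surgery disks are joined by a finite sequence of essential surgery disks in which consecutive terms are disjoint.*

*Proof.* **Step 1.** Suppose $a$ and $b$ are surgery disks with disjoint traces. Their intersection consists of circles and of arcs with both ends on $\Sigma$.

Surger $a$ along an innermost disk of $b$, or along an outermost disk of $b$ that misses the trace of $b$. Keep the piece containing the trace of $a$. The new disk has fewer intersections with $b$. It can be pushed off $a$, so that its trace is parallel to that of $a$. Repeating this gives a sequence of consecutively disjoint disks, all with parallel traces, that starts at $a$ and ends at a disk disjoint from $b$.

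So it suffices to prove the lemma with disjoint traces in place of disjoint disks.

**Step 2.** Let $\Delta$ be an essential disk of $E$ transverse to $P$. We claim that some component of $\Delta\cap P$ is the trace of an essential surgery disk.

Some component is essential in $P$. Otherwise, surgeries along innermost and outermost disks of $P$ would give an essential disk of $E$ missing $P$, contrary to Lemma 5(a).

Among the components that are essential in $P$, choose a circle that is innermost in $\Delta$. If there is no such circle, choose an outermost arc. The subdisk of $\Delta$ that it cuts off meets $P$ elsewhere only in inessential circles and arcs. Remove these by surgery along innermost and outermost disks of $P$, always keeping the piece containing the chosen component. This proves the claim.

**Step 3.** A surgery disk has a ball neighbourhood that meets $\Sigma$ in at most one disk. So $\Delta$ can be isotoped off any given surgery disk. With Step 2, this proves (a).

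For (b), take a generic isotopy $\Delta_t$ from a position missing the first disk to a position missing the second. It is transverse to $P$ except at finitely many times. At each of these there is a single tangency, in the interior or on the boundary.

The intersections just before and just after such a time are realized, up to isotopy in $P$, by the two parallel push-offs of $\Delta_t$. These push-offs are disjoint. Applying Step 2 once in each interval of transversality therefore gives a sequence of essential surgery disks whose consecutive traces can be made disjoint. ∎

### 5.5 The label

**Proposition 8.** *There is a function $\ell$ from admissible states to $\{0,-2\}$ that equals $e$ on terminal states and is unchanged by every surgery between admissible states.*

*Proof.* Put
$$\kappa(P)=\sum_Z\big(1-2\chi(Z)\big),$$
where $Z$ ranges over the components of $P$ with $\chi(Z)\le0$. Essential surgeries decrease $\kappa$, and inessential surgeries preserve it. We define $\ell$ and prove its invariance by induction on $\kappa$.

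If $P$ is terminal, set $\ell(P)=e(P)$. Invariance under surgeries on $P$ is Lemma 5(b).

If $P$ is not terminal, choose an essential surgery disk $a$ and set $\ell(P)=\ell(P_a)$. This makes sense by Lemmas 5(a) and 7(a). To prove independence of the choice, it is enough by Lemma 7(b) to compare disjoint essential disks $a$ and $b$.

- If $P_a$ and $P_b$ are both terminal, their labels agree by Lemma 6.
- If one of them is not terminal, the state $P_{ab}$ obtained by doing both surgeries is admissible by Lemma 5(a). By induction, $\ell(P_a)=\ell(P_{ab})=\ell(P_b)$.

It remains to treat an inessential surgery $b$ on a non-terminal $P$. It splits off a sphere or a disk. By Lemma 5(a), such a disk has inessential boundary. So $P_b$ is also non-terminal. Choose an essential disk $a$ disjoint from $b$. It is still essential for $P_b$, and
$$\ell(P)=\ell(P_a)=\ell(P_{ab})=\ell(P_b).\qquad∎$$

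Adding a small boundary-parallel disk to a state does not change its label, because the surgeries that compute the label can be chosen to miss that disk.

### 5.6 The sweepout

Suppose $b_1(K)=n<N$. An $n$-bridge torus extends to a sweepout of $S^3$ by unknotted tori, each meeting $K$ at most $2n$ times. Put the union of $K$ and its tunnel arc in Morse position for this sweepout, missing the two core circles. Take $H$ to be a thin neighbourhood of this graph.

Choose regular level tori $F_0,\dots,F_r$ so that $F_0$ lies below $H$, the torus $F_r$ lies above $H$, and exactly one vertex or extremum of the graph lies between consecutive levels. Each $F_i$ belongs to $\mathcal F$ and meets $H$ in meridian disks of edges. Colour the part of $\Sigma$ above $F_i$ with $+$. Each $F_i\cap E$ is connected of genus one, so it is an admissible state.

Passing a vertex replaces two meridian disks by their band sum, or the reverse. The two states differ by a single surgery.

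Passing an extremum removes or creates two parallel meridian disks. A surgery along the half-disk between them leaves an admissible state with one inessential boundary curve. Compressing next to that curve gives the other level, together with a small boundary-parallel disk.

By Proposition 8, all the levels have the same label. But the first and last states are terminal, with $e=-2$ and $e=0$ respectively. This contradiction proves Theorem B. ∎

## 6. Proof of Theorem C

Consider consecutive principal pairs $\{u,v\}$ and $\{u,v'\}$ on the way from $\{\lambda,\rho\}$ to $\tau$. By (Q2) and the definition of weight,
$$b_0(K_{v'})=b_0(K_u)+b_0(K_v),\qquad w(v)=w(u)+w(v').$$
Hence $w(v)\,b_0(K_u)+w(u)\,b_0(K_v)$ is the same for all these pairs. At the principal pair of $\tau$ both weights are $1$, so the common value is $b_0(K_\tau)$. This proves the first formula.

The weights follow the Euclidean algorithm down to $(1,1)$. So $x$ and $y$ are coprime, and every pair of coprime positive integers arises from a suitable continuation of the cabling sequence.

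Let $\pi$ be the primitive tunnel adjacent to both $\lambda$ and $\rho$. Its parents are $\lambda$ and $\rho$, so Lemma 2 gives $b_1(K_\tau)\le x+y$.

Now suppose neither $K_\lambda$ nor $K_\rho$ is a torus knot. Remove the closed edge $\{\lambda,\rho\}$ from $\mathcal D$. Every vertex in the component containing $\tau$ is regular and has $\lambda$ and $\rho$ in its cabling sequence. By (Q3), none of these vertices is special. Nor are $\lambda$ and $\rho$.

In each other component, the first vertex has parents $\lambda$ and $\rho$, and every later vertex has a parent in that component. So all weights there are at least $x+y$. Theorem B now gives $b_1(K_\tau)\ge x+y$. ∎

## 7. Proof of Corollary D

**(1)** We claim that a vertex at distance at least $k$ from $\tau$ has weight at least $P_k$, and that an edge with both ends at distance at least $k$ has total weight at least $P_{k+1}$.

This is clear for $k=1$. Assume it for $k$. A vertex at distance at least $k+1$ has parents that form such an edge, so its weight is at least $P_{k+1}$. If both ends of an edge are at distance at least $k+1$, then one end $u$ is a parent of the other. Let $u'$ be the second parent. The total weight of the edge is
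$$2w(u)+w(u')\ge2P_{k+1}+P_k=P_{k+2}.$$
This proves the claim.

In the curve complex of $\Sigma$, the boundary of a special tunnel is within distance two of the boundary of a disk of $E$ [CM0, §§4 and 9]. So every special tunnel is at distance at least $d-2$ from $\tau$ in $\mathcal D$. Apply Theorem B.

**(2)** The case $d=1$ is clear. For $d\ge2$, Theorem C and the claim give $b_1=w(\pi)\ge P_d$.

By the Minimum Bridge Number Theorem of [CM0, CM2], some tunnel of depth $d$ has $b_0=2P_d$. Since $b_0\ge2(x+y)$, that tunnel has $x+y\le P_d$. Changing its cabling slopes preserves $x$, $y$ and the depth. By (Q3), the slopes can be chosen so that it does not have torus type.

**(3)** We prove a stronger statement.

*Every sequence $2=n_1\le n_2\le\dots\le n_m$ with increments $0$ or $1$ is the sequence of bridge numbers along the cabling sequence of a tunnel of depth one. If $m\ge3$, the last two knots can be chosen not to be torus knots.*

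Give $T-\{z_1\}$ the complete hyperbolic metric of finite area in which the geodesic meridians of $V$ and $W$ are perpendicular. Call their lifts to $\mathbb H^2$ *A-lines* and *B-lines*.

Tracking a lift of $z_2$ while a meridian is straightened identifies $\mathcal T_V$ with the tree dual to the A-lines, and $\mathcal T_W$ with the tree dual to the B-lines [KLS]. A pair lies in $U$ exactly when the two corresponding regions of $\mathbb H^2$ intersect, because curves that meet once can be straightened simultaneously.

Together the lines cut $\mathbb H^2$ into right-angled polygons. Each has infinitely many sides, of alternating types, and non-adjacent sides lie on disjoint lines.

Given any word $\omega$ in the letters $A$ and $B$, choose a chain of adjacent polygons that crosses lines of the prescribed types. Leave each polygon through a side that is neither equal nor adjacent to the side of entry. The lines crossed are then disjoint and nested. Let $\alpha\in\mathcal T_V$ correspond to the first polygon, and $\beta\in\mathcal T_W$ to the last.

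For any point of $\mathbb H^2$ off the lines, those chosen lines that separate it from the first polygon form an initial segment of $\omega$. Theorem A therefore gives
$$b_0(K(\alpha,\beta))=1+\min_{\omega=uv}\big(|u|_A+|v|_B\big),$$
where the subscripts count letters. The minimum is attained at a polygon of the chain.

Take $\omega=\omega_m\cdots\omega_1$, where $\omega_1=AB$ and, for $i>1$,
$$\omega_i=\begin{cases}AB&\text{if }n_i=n_{i-1}+1,\\ A&\text{if }n_i=n_{i-1}.\end{cases}$$
Every prefix of $\omega_i\cdots\omega_1$ has at least as many $A$'s as $B$'s. So this word gives bridge number $1+|\omega_i\cdots\omega_1|_B=n_i$.

Crossing the $m$ A-lines traces a geodesic in $\mathcal T_V$ whose last vertex alone is primitive. This geodesic is therefore the cabling sequence read backwards, and it has the required bridge numbers.

Build the chain starting from the end at $\beta$. Each new A-line can be chosen in infinitely many ways, and different choices give different cabling slopes. By (Q3), after the first cabling only finitely many choices give torus knots. This proves the stronger statement.

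The $2m-2$ values of [CM2] are the numbers $ya+xb$ with $2\le a\le b\le a+1\le m+1$. Taking $(n_{m-1},n_m)=(a,b)$ and applying Theorem C realizes each of them.

**(4)** Tunnels of depth one give exactly the pairs $(p,1)$ with $p\ge2$, by the statement just proved.

For a regular tunnel not of torus type, put $a=b_0(K_\lambda)\ge2$. By (Q2) and Theorem C,
$$b_1=x+y,\qquad b_0=a(x+y)\quad\text{or}\quad b_0=a(x+y)+x.$$
Since $x$ and $y$ are coprime, these pairs satisfy the stated conditions, and every pair with $q\ge2$ satisfying the conditions has this form. The construction in (3) realizes both $(a,a)$ and $(a,a+1)$ without torus knots. By §6, the sequence can then be continued to realize any coprime $x,y$. ∎
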